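\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\GTS}{\mathsf{GTS}}
\newcommand{\GS}{\mathsf{GS}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\perm}{\mathsf{perm}}
\newcommand{\tr}{\mathsf{tr}}

\title{Laplacian immanantal polynomials and the generalized shift\\ on connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\it {\bf Abstract:} The generalized tree shift is known to decrease the
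coefficients of all immanantal polynomials of the $q$-Laplacian of a tree.
We extend this to all connected graphs, where the shifted path may lie on
cycles, and we find the exact set of real $q$ for which the extension holds.
For shifts between simple graphs, this set is
$(-\infty,-\theta]\cup\{0\}\cup[1,\infty)$, where $\theta=1.5436\ldots$
satisfies $\theta^4=\theta^3+2$. We also give a sharp lower bound on the
decrease and, for $q\geq1$, all cases of equality.}

\section{Introduction}
\label{sec:intro}

Nagar and Sivasubramanian in \cite{ns-gts} proved that the coefficients of
all immanantal polynomials of the $q$-Laplacian of a tree decrease along
Csikv\'ari's poset $\GTS_n$. The move behind this poset makes sense in any
graph. Take a path $P$ with ends $x,y$ whose interior vertices have degree
$2$, and transfer to $x$ all edges at $y$ that are not on $P$. We call this
the \emph{shift along $P$} (see Definition \ref{def:shift}). We write $d_v$
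for the degree of $v$ before the shift, and $\RR^+[w]$ for the set of
polynomials in $w$ with non-negative coefficients. Our main result is the
following.

\begin{theorem}
\label{thm:main}
Let $G_1$ be a connected simple graph on $n$ vertices, and let $G_2$ be
obtained from it by the shift along a path $P$ with ends $x,y$. For
$\lambda\vdash n$, write
\[
d_\lambda(tI-\sL^q_{G_i})=\sum_{r=0}^n(-1)^r c^{G_i}_{\lambda,r}(q)\,t^{n-r}
\quad\mbox{and}\quad
\Delta_{\lambda,r}(q)=c^{G_1}_{\lambda,r}(q)-c^{G_2}_{\lambda,r}(q).
\]
Let $\theta=1.5436\ldots$ be the positive root of $\theta^4=\theta^3+2$.
The following hold for all $\lambda$ and $r$.
\begin{enumerate}
\item[(a)] If $G_2$ is simple, then
$\Delta_{\lambda,r}\in\RR^+[q-1]\cap\RR^+[-q-\theta]$. Thus
$\Delta_{\lambda,r}(q)\geq0$ for $q\geq1$ and for $q\leq-\theta$.
\item[(b)] If $P$ lies on no cycle of $G_1$, then
$\Delta_{\lambda,r}\in\RR^+[q-1]\cap\RR^+[-q-1]$. Thus
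$\Delta_{\lambda,r}(q)\geq0$ for $|q|\geq1$.
\item[(c)] If $G_1$ is a tree, then $\Delta_{\lambda,r}\in\RR^+[q^2]$.
\item[(d)] In all cases, even if $G_2$ has a loop or double edges,
$\Delta_{\lambda,r}\in\RR^+[q-\sqrt2]$. Thus $\Delta_{\lambda,r}(q)\geq0$ for
$q\geq\sqrt2$.
\end{enumerate}
Statements (a), (b) and (c) remain true when $\Delta_{\lambda,r}(q)$ is
replaced by
\begin{equation}
\label{eq:gap}
\Delta_{\lambda,r}(q)-(d_x-1)(d_y-1)\,\Gamma_{\lambda,r}\,q^4,
\end{equation}
where $\Gamma_{\lambda,r}$ is the non-negative integer defined in
\eqref{eq:Gamma} below.

The ranges of $q$ are exact. In each of (a), (b) and (d), and for every real
$q\neq0$ outside the stated range, some shift of that kind on at most six
vertices has $\Delta_{\lambda,r}(q)<0$ for some $\lambda,r$.
\end{theorem}

We now fix our notation. For a partition $\lambda\vdash n$, let $l(\lambda)$ be
its number of parts, and let $\chi_\lambda$ be the corresponding irreducible
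character of the symmetric group $\SSS_n$. The facts about characters that we
need are in Sagan \cite{sagan}. The immanant of an $n\times n$ matrix $M$ is
$d_\lambda(M)=\sum_{\psi\in\SSS_n}\chi_\lambda(\psi)\prod_i M_{i,\psi(i)}$.
A graph $G$ with adjacency matrix $A$ and degree matrix $D$ has
$q$-Laplacian
\[
\sL_G^q=I+q^2(D-I)-qA .
\]
This is the Laplacian $L_G$ at $q=1$, the signless Laplacian at $q=-1$ and
the identity at $q=0$. Let $\alpha_{\lambda,i}$ be the Kostka number of shape
$\lambda$ and content $2^i,1^{n-2i}$. For $n\geq4$, put
\begin{equation}
\label{eq:Gamma}
\Gamma_{\lambda,r}=\alpha_{\lambda,0}\binom{n-4}{r-2}
+4\alpha_{\lambda,1}\binom{n-4}{r-3}+4\alpha_{\lambda,2}\binom{n-4}{r-4}.
\end{equation}
For $r\geq2$, this is positive except for three pairs $(\lambda,r)$, which
are listed in Section \ref{sec:equality}. The expression \eqref{eq:gap}
vanishes for all $\lambda,r$ when a double star is shifted to a star, so the
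subtracted term cannot be increased.

For trees with $\lambda=1^n$ and $q=1$, monotonicity is due to Csikv\'ari
\cite{csik1,csik2}. The result that we improve is \cite[Theorem 1]{ns-gts}. It
is part (c) above without the subtracted term.

\begin{theorem}[Nagar and Sivasubramanian]
\label{thm:ns}
If $G_1,G_2$ are trees and $G_2$ covers $G_1$ in $\GTS_n$, then
$\Delta_{\lambda,r}\in\RR^+[q^2]$ for all $\lambda$ and $r$.
\end{theorem}

The same authors \cite{ns-gmf} later replaced $\chi_\lambda$ by other class
functions, still for trees. The closest result beyond trees is
\cite[Theorem 2]{nagar}.

\begin{theorem}[Nagar]
\label{thm:nagar}
If $G_1$ is bipartite and the ends of $P$ are not on a common cycle, then
$\Delta_{\lambda,r}(1)\geq0$ for all $\lambda$ and $r$.
\end{theorem}

Theorem \ref{thm:main}(a) replaces both hypotheses of Theorem
\ref{thm:nagar} by the requirement that $G_2$ be simple, and this requirement
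cannot be dropped at $q=1$. For the single partition $\lambda=1^n$ and $q=1$,
inequalities of this kind for graphs with cycles come from the operations of
Kelmans, see \cite{kelmans} and Csikv\'ari \cite{csik-kelmans}. Dong and Wu
\cite{dong-wu} recently studied the immanantal coefficients of linear
combinations of $D$ and $A$, and compared those of a connected graph with
those of the star and the complete graph.

Theorems \ref{thm:ns} and \ref{thm:nagar} were proved by injections between
vertex orientations, a tool due to Chan and Lam \cite{chan-lam}. These
injections preserve the lengths of directed cycles. When $P$ lies on a cycle,
the shift creates new and shorter cycles, so such an injection need not
exist. We use three ingredients instead. The first is the generating function
of all immanants of a matrix, which is multiplicative over direct sums. The
second is an expansion of this function over paths that is positive for
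$|q|\geq1$. The third is a character inequality comparing cycles of different
lengths.

Section \ref{sec:poset} defines the shift and Section \ref{sec:expansion}
develops these ingredients. Theorem \ref{thm:main} is proved in Section
\ref{sec:proof}, without using Theorems \ref{thm:ns} and \ref{thm:nagar}.
Sections \ref{sec:equality}, \ref{sec:symmetric} and \ref{sec:unicyclic} treat
the cases of equality, shifts across symmetric subgraphs, and unicyclic
graphs.

\section{The poset $\GS_{n,m}$}
\label{sec:poset}

\begin{definition}
\label{def:shift}
Let $G_1$ be a connected simple graph. Let $P$ be a path in $G_1$ with
$h\geq1$ edges, whose interior vertices have degree $2$ and whose ends
$x\neq y$ have degree at least $2$. Let $J$ be the graph left on deleting the
edges and the interior vertices of $P$. The \emph{shift along $P$} produces
the graph $G_2$ in which every edge $\{y,v\}$ of $J$ is replaced by $\{x,v\}$.
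The shift is \emph{simple} if $G_2$ is simple.
\end{definition}

A common neighbour of $x$ and $y$ in $J$ gives a double edge of $G_2$, and an
edge $\{x,y\}$ of $J$ gives a loop. As usual, $A$ counts edges with
multiplicity, and a loop adds $2$ to the diagonal entries of both $A$ and
$D$. A shift is simple exactly when every $x$--$y$ path in $J$ has at least
three edges, and then $n\geq4$. The path $P$ lies on no cycle exactly when
$J$ has no $x$--$y$ path.

A shift creates one new leaf, namely $y$, and destroys none. Hence we get a
poset $\GS_{n,m}$ on the unlabelled connected simple graphs with $n$ vertices
and $m$ edges, in which $G'\geq G$ if $G'$ arises from $G$ by a sequence of
simple shifts. For $m=n-1$, this is $\GTS_n$.

\begin{lemma}
\label{lem:poset}
Let $m\geq n$ and $G\in\GS_{n,m}$. There are graphs $G'\leq G\leq G''$ such
that $G'$ has no leaves and every edge of $G''$ is pendant or lies on a
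triangle.
\end{lemma}

\begin{proof}
Suppose $G$ has a leaf $y$. As $G$ is not a path, we can walk from $y$ to the
first vertex $x$ of degree at least $3$. Transfer to $y$ one edge at $x$ that
is not on this walk. The new graph is connected and simple, has one leaf
fewer, and gives back $G$ under a simple shift. Repeating this gives $G'$.
An edge that is neither pendant nor on a triangle admits a simple shift with
$h=1$. So any maximal element above $G$ serves as $G''$.
\end{proof}

\section{Cycle polynomials and path expansions}
\label{sec:expansion}

Let $p_2,p_3,\ldots$ be indeterminates and let $p_1=1$. Throughout, we write
\[
u=q^2,\qquad \epsilon_\ell=(-1)^\ell p_\ell,\qquad z=1+p_2 .
\]
Let $\Lambda_k$ be the $\RR[t,q]$-span of the products
$p_{\mu_1}p_{\mu_2}\cdots$ with all $\mu_i\geq2$ and $\sum\mu_i\leq k$,
including the empty product. For $\lambda\vdash k$, define an
$\RR[t,q]$-linear map $f\mapsto\chi_\lambda[f]$ on $\Lambda_k$. It sends such
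a product to the value of $\chi_\lambda$ at a permutation whose non-trivial
cycles have lengths $\mu_1,\mu_2,\ldots$. The \emph{cycle polynomial} of a
$k\times k$ matrix $M$ is
\[
\Phi(M)=\sum_{\psi\in\SSS_k}\ \prod_{\sigma\text{ a cycle of }\psi}p_{|\sigma|}\
\prod_{i=1}^kM_{i,\psi(i)}\ \in\Lambda_k ,
\]
with $\Phi=1$ for the empty matrix. Up to setting $p_1=1$, this is the
classical generating function $\sum_\lambda d_\lambda(M)s_\lambda$, where
$s_\lambda$ is a Schur function. We have $\Phi(M\oplus M')=\Phi(M)\Phi(M')$
and $\chi_\lambda[\Phi(M)]=d_\lambda(M)$. In particular,
\begin{equation}
\label{eq:coeffs}
\chi_\lambda\big[\Phi(tI+\sL_G^q)\big]=\sum_{r=0}^nc^G_{\lambda,r}(q)\,t^{n-r}.
\end{equation}

To treat all parts of Theorem \ref{thm:main} together, we fix a cone
$\sP\subseteq\RR[t,q]$ of one of two kinds.
\begin{itemize}
\item \emph{The general cone} is $\sP=\RR^+[t,s-a]$, where $s$ is either $q$
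or $-q$, and $a\geq1$ is real. It contains $s^i-s^j$ whenever $i\geq j\geq0$.
\item \emph{The tree cone} is $\sP=\RR^+[t,q^2]$. We allow it only when the
graph under discussion is a tree.
\end{itemize}
Both contain $t$ and $u$ and are closed under sums and products. We write
$f\succeq_kg$ if $f-g\in\Lambda_k$ and $\chi_\lambda[f-g]\in\sP$ for all
$\lambda\vdash k$. We call $k$ the \emph{level} of the inequality.

\begin{lemma}
\label{lem:product}
If $f\succeq_k0$ and $g\succeq_{k'}0$, then $fg\succeq_{k+k'}0$. In
particular, an inequality at one level holds at all higher levels.
\end{lemma}

\begin{proof}
Restricting $\chi_\lambda$ to $\SSS_k\times\SSS_{k'}$ shows that
$\chi_\lambda[fg]$ is a non-negative integer combination of the products
$\chi_\mu[f]\chi_\nu[g]$. For the second statement, take $g=1$.
\end{proof}

We use Lemma \ref{lem:product} freely from now on. The numbers
$\chi_\lambda[z^i]$ in the next lemma are the binomial character sums of Chan
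and Lam, see \cite{chan-lam-binom,ns-gmf}.

\begin{lemma}
\label{lem:char}
\begin{enumerate}
\item[(i)] For $\ell\geq1$, we have $1\pm p_\ell\succeq_\ell0$.
\item[(ii)] For $j\geq2$ and $h\geq1$, we have
\[
2\epsilon_j\preceq_j(j-1)z\qquad\mbox{and}\qquad
\epsilon_j-\epsilon_{j+h}\preceq_{j+h}\min(h,j-1)\,z .
\]
\item[(iii)] Let $\lambda\vdash n$ and $2i\leq n$. Then
$\chi_\lambda[z^i]=2^i\alpha_{\lambda,i}$, and this is positive if
$i\leq n-l(\lambda)$. If $i>n-l(\lambda)$, then $\chi_\lambda[z^if]=0$ for all
$f\in\Lambda_{n-2i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be a unitary representation with character $\chi_\lambda$. Part
(i) says that $|\tr\,\rho(\psi)|\leq\tr\,I$.

For (ii), work in $\SSS_{\ell+1}$, with $\sigma=(1\,2\cdots\ell)$ and
$\tau=(\ell\ \ \ell+1)$. The product $\sigma\tau$ is an $(\ell+1)$-cycle, and
$I+\rho(\tau)$ is positive semidefinite. Hence
\[
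\big|\chi_\lambda[p_\ell+p_{\ell+1}]\big|
=\big|\tr\big(\rho(\sigma)(I+\rho(\tau))\big)\big|
\leq\tr(I+\rho(\tau))=\chi_\lambda[z].
\]
So $\pm(\epsilon_{\ell+1}-\epsilon_\ell)\preceq_{\ell+1}z$ for all
$\ell\geq1$. Since $\epsilon_1=-1$, telescoping gives
$1+\epsilon_j\preceq_j(j-1)z$ and
$\epsilon_j-\epsilon_{j+h}\preceq_{j+h}hz$. By (i), we also have
$2\epsilon_j\preceq_j1+\epsilon_j$ and
$\epsilon_j-\epsilon_{j+h}\preceq_{j+h}1+\epsilon_j$. This proves (ii).

For (iii), let $\tau_1,\ldots,\tau_i$ be disjoint transpositions. The operator
$\prod_k(I+\rho(\tau_k))$ has trace $\chi_\lambda[z^i]$, and it is $2^i$ times
the projection onto the vectors fixed by all the $\tau_k$. By Young's rule,
this projection has rank $\alpha_{\lambda,i}$. The rank is positive exactly
when $\lambda$ dominates $2^i,1^{n-2i}$, that is, when $l(\lambda)\leq n-i$.
Otherwise the operator is zero. So is its product with $\rho(\psi)$ for any
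permutation $\psi$ of the other $n-2i$ letters, and we take traces.
\end{proof}

\subsection{Expanding along paths}

Let $G$ be a connected simple graph with vertex set $V$ and degrees $d_v$,
and let $M=tI+\sL_G^q$. For $S\subseteq V$, let $M[S]$ be the principal
submatrix on $S$. For $v\in S$, define
\[
F(S)=\Phi(M[S]),\qquad E_v(S)=F(S)-(t+1)F(S-v).
\]
Thus $E_v(S)$ is the cycle polynomial of $M[S]$ with its diagonal entry at
$v$ lowered to $u(d_v-1)$. For a path or cycle $W$, we write $S-W$ for $S$
with the vertices of $W$ removed.

Suppose that $v$ has a neighbour $v_{-1}\notin S$, which we fix. Let
$W=(v_0,\ldots,v_i)$ be a path in $G[S]$ with $v_0=v$ and $i\geq0$. Let
$o_S(W)$ be the number of neighbours of $v_i$ outside $S$ other than
$v_{i-1}$. Call an index $b$ a \emph{return} of $W$ if $0\leq b\leq i-2$ and
$v_b$ is adjacent to $v_i$. A return closes a cycle of length $\ell=i-b+1$.
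Define
\begin{equation}
\label{eq:wt}
\wt_S(W)=\mathbf{1}_{i\geq1}\,u^i(t+z)+o_S(W)\,u^{i+1}
+\sum_{\text{returns }b}u^b\big(u^\ell+q^\ell\epsilon_\ell\big).
\end{equation}

\begin{lemma}
\label{lem:paths}
With this notation, $E_v(S)=\sum_W\wt_S(W)F(S-W)$, where $W$ runs over all
paths in $G[S]$ that start at $v$.
\end{lemma}

\begin{proof}
For a path $W$ as above, put $E(W)=E_{v_i}(S-\{v_0,\ldots,v_{i-1}\})$.
Sorting permutations by their cycle through $v_i$ gives
\[
E(W)=u(d_{v_i}-1)F(S-W)+up_2\sum_wF(S-Ww)
+\sum_\sigma q^{|\sigma|}\epsilon_{|\sigma|}F(S-W-\sigma).
\]
Here $w$ runs over the neighbours of $v_i$ in $S-W$, and $Ww$ is the extended
path. The last sum is over the directed cycles $\sigma$ of $G[S]$ that have
length at least $3$ and meet $W$ exactly in $v_i$.

Let $k(W)$ be the number of returns of $W$. Then $d_{v_i}-1$ is
$o_S(W)+k(W)$ plus the number of choices of $w$. For each such $w$, we have
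$F(S-W)=E(Ww)+(t+1)F(S-Ww)$. Therefore
\begin{align*}
E(W)-u\sum_wE(Ww)={}&u\big(o_S(W)+k(W)\big)F(S-W)+u(t+z)\sum_wF(S-Ww)\\
&+\sum_\sigma q^{|\sigma|}\epsilon_{|\sigma|}F(S-W-\sigma).
\end{align*}
Multiply by $u^i$ and sum over all $W$. The left side telescopes to $E_v(S)$.
The first two terms on the right give everything in \eqref{eq:wt} except the
terms $u^bq^\ell\epsilon_\ell$, because $u^{i+1}=u^bu^\ell$ for each return.
Finally, given a pair $(W,\sigma)$, follow $W$ and then go around $\sigma$,
stopping just before it closes. This is a bijection from such pairs to paths
with a marked return $b$, where $b$ is the length of $W$. So the last sum
gives the remaining terms.
\end{proof}

\begin{corollary}
\label{cor:positive}
Every summand in \eqref{eq:wt} is $\succeq_{i+1}0$. For every
$S\subsetneq V$, we have $F(S)\succeq_{|S|}(t+1)^{|S|}$. Consequently,
discarding summands in Lemma \ref{lem:paths} gives a lower bound for $E_v(S)$
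at level $|S|$.
\end{corollary}

\begin{proof}
Only the returns need checking, and a tree has none. For the general cone,
\[
u^\ell+q^\ell\epsilon_\ell=s^\ell\big((s^\ell-1)+(1\pm p_\ell)\big)
\succeq_\ell s^\ell(s^\ell-1)\succeq_\ell0
\]
by Lemma \ref{lem:char}(i), and $\ell\leq i+1$. For the bound on $F$, we use
induction on $|S|$. As $G$ is connected, a non-empty $S\subsetneq V$ contains a
vertex $v$ with a neighbour outside $S$. Lemma \ref{lem:paths} and the
induction hypothesis give $E_v(S)\succeq_{|S|}0$. That is,
$F(S)\succeq_{|S|}(t+1)F(S-v)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Our first two lemmas hold in a more general setting, which we use again in
Section \ref{sec:symmetric}. Let the connected simple graph $G_1$ be the union
of edge-disjoint subgraphs $H$ and $J$ with $V(H)\cap V(J)=\{x,y\}$. Assume
that some automorphism of $H$ takes $x$ to $y$. Form $G_2$ by replacing every
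edge $\{y,v\}$ of $J$ by $\{x,v\}$. Definition \ref{def:shift} is the case
$H=P$. We want a lower bound for
\[
\Delta=\Phi(tI+\sL^q_{G_1})-\Phi(tI+\sL^q_{G_2}).
\]

Put $U=V(J)$ and $R=U-\{x,y\}$. Let $N$ be the matrix $tI+\sL_J^q$ with its
diagonal entries at $x$ and $y$ replaced by $u\deg_J(x)$ and $u\deg_J(y)$.
Let $M_H=tI+\sL_H^q$. Padding with zeros, we have $tI+\sL_{G_1}^q=M_H+N$.
For $S\subseteq R$, the polynomial $F(S)$ of the graph $G_1$ is $\Phi(N[S])$.
Write $M_H(S)$ for $M_H$ with the rows and columns in $S$ deleted, and set
\[
\beta=\Phi(M_H(x))=\Phi(M_H(y)),\qquad\gamma=\Phi(M_H(x,y)).
\]
Below, $Q$ always runs over the $x$--$y$ paths in $J$, and $j=j(Q)$ is the
number of edges of $Q$.

\begin{lemma}
\label{lem:difference}
Let $P'$ run over the $x$--$y$ paths in $H$, and let $h'$ be the number of
edges of $P'$. Then
\[
\Delta=\gamma\,\Phi(N)+2\sum_Qq^jF(U-Q)
\Big(\sum_{P'}q^{h'}\epsilon_{j+h'}\Phi(M_H(P'))-\beta\epsilon_j\Big).
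\]
\end{lemma}

\begin{proof}
Expand $\Phi(M_H+N)$. Colour each arc $(v,\psi(v))$ of a permutation by $H$
or $J$, according as its entry is taken from $M_H$ or from $N$. Along a cycle,
the colour changes an even number of times, and it can change only at $x$ and
$y$. Sort the terms with no change of colour by the colours at $x$ and $y$.
Their sum is
\[
\Phi(M_H)F(R)+\beta\,\Phi(N[R+x])+\beta\,\Phi(N[R+y])+\gamma\,\Phi(N).
\]
Every other term has one cycle made of a path $P'$ and a path $Q$, traversed
in one of two directions. These terms sum to
$2\sum_{Q,P'}q^{j+h'}\epsilon_{j+h'}\Phi(M_H(P'))F(U-Q)$.

Next, $tI+\sL_{G_2}^q=M_H+N'$, where $N'$ is the matrix on $R+x$ obtained from
$N$ by adding row $y$ to row $x$, adding column $y$ to column $x$, and
deleting $y$. Now the colour could change only at $x$, so it never changes.
Hence $\Phi(M_H+N')=\Phi(M_H)F(R)+\beta\,\Phi(N')$. By linearity in row $x$
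and in column $x$,
\[
\Phi(N')=\Phi(N[R+x])+\Phi(N[R+y])+2\sum_Qq^j\epsilon_jF(U-Q).
\]
Indeed, in the two mixed terms, the cycle through $x$ is a path $Q$ with its
ends identified. Subtracting completes the proof.
\end{proof}

The terms indexed by $Q$ in Lemma \ref{lem:difference} have no fixed sign. The
next lemma finds a separate positive part of $\Phi(N)$ to set against each of
them. Let $\kappa$ be the number of ordered pairs $(v,v')$ of distinct
vertices of $R$ with $v$ adjacent to $x$ and $v'$ adjacent to $y$. If
$\kappa=0$, terms containing $\kappa$ are read as $0$.

\begin{lemma}
\label{lem:lower}
We have
\[
\Phi(N)\succeq_{|U|}\kappa u^2(t+z)^2(t+1)^{|U|-4}
+\sum_Qu^j\big(u-1+(j-1)t+jz\big)F(U-Q).
\]
\end{lemma}

\begin{proof}
Let $G^*$ be $J$ together with a new vertex $*$ joined to $x$ and $y$. This
graph is connected and simple, and it is a tree if $G_1$ is a tree and $H$ is
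connected, which is the only case in which we use the tree cone. We compute
$F$, $E$ and $\wt$ in $G^*$, always with $v_{-1}=*$. This does not change $F$
on subsets of $R$.

The matrix $N$ is $(tI+\sL_{G^*}^q)[U]$ with its diagonal entries at $x$ and
$y$ lowered by $t+1$. Hence $\Phi(N)=E_x(U)-(t+1)E_x(U-y)$. Apply Lemma
\ref{lem:paths} to both terms. For a path $W$ from $x$ that has $i$ edges and
avoids $y$, the difference $\wt_{U-y}(W)-\wt_U(W)$ is $u^{i+1}$ if the last
vertex of $W$ is adjacent to $y$, and is $0$ otherwise. Therefore
\begin{equation}
\label{eq:three-sums}
\Phi(N)=\sum_{W\not\ni y}\wt_U(W)E_y(U-W)+\sum_{W\ni y}\wt_U(W)F(U-W)
-(t+1)\sum_Qu^jF(U-Q).
\end{equation}

In the second sum, keep only the paths $W=Q$ that end at $y$. As $y$ is
adjacent to $*$, we have $o_U(Q)=1$, and so
$\wt_U(Q)\succeq_{j+1}u^j(t+z+u)$. By Corollary \ref{cor:positive}, the last
two sums of \eqref{eq:three-sums} together are at least
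$\sum_Qu^j(u-1+z)F(U-Q)$.

In the first sum, keep only the paths $W$ with $i\geq1$ edges, and use
$\wt_U(W)\succeq_{i+1}u^i(t+z)$. Expand $E_y(U-W)$ by Lemma \ref{lem:paths},
over paths $W'$ from $y$ with $i'\geq0$ edges. We keep two kinds of summands
of $\wt_{U-W}(W')$.
\begin{itemize}
\item When $i=i'=1$, keep the first summand of \eqref{eq:wt}. There are
$\kappa$ such pairs $(W,W')$, and each contributes at least
$u^2(t+z)^2(t+1)^{|U|-4}$.
\item When the last vertices of $W$ and $W'$ are adjacent, we have
$o_{U-W}(W')\geq1$, and we keep $u^{i'+1}$ from the second summand. Such a
pair is the same as a path $Q$ with $j=i+i'+1$ edges, cut at an edge other
than its first. Each $Q$ arises $j-1$ times, so these pairs contribute
$\sum_Q(j-1)u^j(t+z)F(U-Q)$.
\end{itemize}
Adding the three contributions proves the lemma.
\end{proof}

\begin{remark}
\label{rem:factor}
Suppose $J$ has no $x$--$y$ path. Then it has two components, with vertex sets
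$X\ni x$ and $Y\ni y$, and Lemma \ref{lem:difference} reads
\begin{equation}
\label{eq:factor}
\Delta=\gamma\,E_x(X)\,E_y(Y),
\end{equation}
computed in $G^*$. This is a factorization of the kind in Csikv\'ari's General
Lemma \cite{csik2}. Here $o_X(W)=0$ for every path $W$ from $x$. So if $J[X]$
is a tree, then $E_x(X)=(t+z)\sum_Wu^iF(X-W)$, summed over the paths from $x$
with $i\geq1$ edges.
\end{remark}

Now let $H=P$ be a path with $h$ edges. Let $\gamma_i$ be the cycle polynomial
of the $i\times i$ tridiagonal matrix with diagonal entries $t+1+u$ and
off-diagonal entries $-q$. Define $\beta_i$ in the same way, but with last
diagonal entry $t+1$. Put $\beta_0=\gamma_0=1$ and $\gamma_{-1}=0$. Then
$\beta=\beta_h$ and $\gamma=\gamma_{h-1}$. Expanding at the last row gives,
for $i\geq1$,
\begin{equation}
\label{eq:rec}
\gamma_i=\beta_i+u\gamma_{i-1},\qquad
\beta_i=(t+1)\gamma_{i-1}+up_2\gamma_{i-2}
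=\beta_{i-1}+t\gamma_{i-1}+uz\gamma_{i-2}.
\end{equation}
The first identity also holds for $i=0$. By induction,
\begin{equation}
\label{eq:pathbounds}
\beta_i\succeq_i1,\qquad\gamma_i\succeq_i1+u+\cdots+u^i .
\end{equation}
Define
\[
K_{j,h}=u^j\gamma\big(u-1+(j-1)t+jz\big)+2q^{j+h}\epsilon_{j+h}
-2q^j\beta\epsilon_j\ \in\Lambda_{j+h}.
\]
Corollary \ref{cor:positive}, applied to the interior of $P$ in $G_1$, gives
$\gamma\succeq_{h-1}(t+1)^{h-1}$. Since $|U|=n-h+1$, Lemmas
\ref{lem:difference} and \ref{lem:lower} yield
\begin{equation}
\label{eq:reduction}
\Delta\succeq_n\kappa u^2(t+z)^2(t+1)^{n-4}+\sum_QK_{j,h}\,F(U-Q).
\end{equation}
It remains to study $K_{j,h}$, which depends only on the two lengths $j$ and
$h$.

\begin{lemma}
\label{lem:kernel}
Let $h\geq1$. We have $K_{j,h}\succeq_{j+h}0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $j\geq3$ and $\sP=\RR^+[t,q-1]$;
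\item[(ii)] $j\geq1$ and $\sP=\RR^+[t,q-\sqrt2]$;
\item[(iii)] $j\geq3$ and $\sP=\RR^+[t,-q-\theta]$.
\end{enumerate}
In case (i), we even have $K_{j,h}\succeq_{j+h}2q^j(q^j-1)(t+q^h-1)$.
\end{lemma}

\begin{proof}
All inequalities in this proof are at level $j+h$. When applying Lemma
\ref{lem:product}, we give $\beta_i$, $\gamma_i$ and $\epsilon_i$ level $i$,
and $z$ level $2$. No product below has total level greater than $j+h$.

\medskip\noindent\textbf{Cases (i) and (ii).} Here $s=q$. By
\eqref{eq:pathbounds},
\begin{equation}
\label{eq:geom}
\gamma(u-1)\succeq u^h-1\succeq2(q^h-1).
\end{equation}
If $j=1$, then $\epsilon_1=-1$, and so
\[
q^{-1}K_{1,h}=q\gamma(u-1+z)+2q^h\epsilon_{h+1}+2\beta
\succeq2(q^h-1)-2q^h+2=0 .
\]
Let $j\geq2$ and put $k=\min(h,j-1)$. By \eqref{eq:rec},
\[
\beta\epsilon_j-q^h\epsilon_{j+h}
=(t\gamma+uz\gamma_{h-2})\epsilon_j+(\beta_{h-1}-1)\epsilon_j
+(\epsilon_j-\epsilon_{j+h})-(q^h-1)\epsilon_{j+h}.
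\]
Bound the first and last terms by Lemma \ref{lem:char}(i), and the middle two
by Lemma \ref{lem:char}(ii). This gives
\[
2(\beta\epsilon_j-q^h\epsilon_{j+h})\preceq
2t\gamma+2uz\gamma_{h-2}+(j-1)z(\beta_{h-1}-1)+2kz+2(q^h-1).
\]
We also have $jq^jz\gamma\succeq jz(\beta_{h-1}+u\gamma_{h-2})$. Together with
\eqref{eq:geom}, these give
\begin{align*}
q^{-j}K_{j,h}\succeq{}&2(q^j-1)(q^h-1)+t\gamma\big((j-1)q^j-2\big)\\
&+z\big(\beta_{h-1}+(j-1)+(j-2)u\gamma_{h-2}-2k\big).
\end{align*}
By \eqref{eq:pathbounds}, the factor multiplying $z$ is at least
$j+(j-2)(h-1)-2k$, already at level $h-1$. This integer is $0$ for $j=2$, and
for $j\geq3$ it is at least $(j-1)+h-2k\geq0$. The middle term is at least
$2t(q^j-1)$ for $j\geq3$. For $j=2$ it equals $t\gamma(q^2-2)$, and
$q^2-2\in\RR^+[q-\sqrt2]$. This proves (i), (ii) and the last assertion.

\medskip\noindent\textbf{Case (iii).} Here $s=-q$. By Lemma
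\ref{lem:char}(i),
\[
s^{-j}K_{j,h}\succeq s^j\gamma\big(u-1+(j-1)t+jz\big)-2s^h-2\beta .
\]
By \eqref{eq:pathbounds}, we have $s^h\preceq s\gamma$. By \eqref{eq:rec},
\[
\gamma(1+t+z)-\beta=u\gamma_{h-2}+z\beta_{h-1}\succeq0 .
\]
As $j\geq3$, we have $s^j\gamma((j-1)t+jz)\succeq2\gamma(t+z)$. Hence
\[
s^{-j}K_{j,h}\succeq\gamma\big(s^3(s^2-1)-2s-2\big)
=\gamma\,(s+1)\big(s^3(s-1)-2\big).
\]
As a polynomial in $s-\theta$, the product $s^3(s-1)$ has non-negative
coefficients and constant term $\theta^3(\theta-1)=2$. So the last factor
lies in $\sP$.
\end{proof}

The following examples show that the ranges of $q$ are exact. Recall that
$\Phi$ becomes the determinant when every $\epsilon_\ell=-1$, and the
permanent when every $p_\ell=1$.

\begin{example}
\label{ex:square}
Let $G_1$ be a $4$-cycle and let $P$ be an edge. Then $G_2$ is a triangle with
a pendant edge. With $s=-q$, the two determinants give
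\[
\Delta_{1^4,4}(q)=(1-q^4)^2-(1-q^3)^2=s^3(s+1)(s^4-s^3-2).
\]
This is negative for $-\theta<q<0$.
\end{example}

\begin{example}
\label{ex:bridge}
Let $G_1$ be a $4$-cycle through $x$ together with a pendant path $x,y,v$, and
let $P$ be the edge $\{x,y\}$. Specialize \eqref{eq:factor} to determinants.
We have $\gamma=1$ and $E_y(Y)=q^2t$. By Lemma \ref{lem:paths}, $E_x(X)$
equals $2(q^8-q^4)$ at $t=0$. Hence $\Delta_{1^6,5}(q)=2q^6(q^4-1)$, which is
negative for $0<|q|<1$.
\end{example}

\begin{example}
\label{ex:triangle}
Let $G_1$ be a triangle and let $\lambda=(3)$. If $P$ has one edge, then
$\Phi(N)=u^2(u-1+t+2z)$ and $\beta=t+1$. Lemma \ref{lem:difference} gives
$\Delta_{(3),2}(q)=q^4-2q^2$, which is negative for $0<|q|<\sqrt2$. If $P$ has
two edges, then $G_2$ has a loop. Comparing traces gives
$\Delta_{(3),1}(q)=2q$, which is negative for $q<0$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
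Take $\sP$ to be the cone in the statement being proved, with the variable $t$
adjoined. In (b) and (c), there are no paths $Q$. In (a), every $Q$ has
$j\geq3$ and Lemma \ref{lem:kernel}(i) or (iii) applies. In (d), Lemma
\ref{lem:kernel}(ii) applies. Also $F(U-Q)\succeq_{n-j-h}0$ by Corollary
\ref{cor:positive}. So in every case \eqref{eq:reduction} gives
\[
\Delta\succeq_n\kappa q^4(t+z)^2(t+1)^{n-4}.
\]
Apply $\chi_\lambda$ and extract the coefficient of $t^{n-r}$. By
\eqref{eq:coeffs}, the left side gives $\Delta_{\lambda,r}(q)$. By Lemma
\ref{lem:char}(iii), the right side gives $\kappa\Gamma_{\lambda,r}q^4$, which
lies in $\sP$. For a simple shift, $\kappa=(d_x-1)(d_y-1)$. This proves
(a)--(d) and the assertion about \eqref{eq:gap}.

The range in (a) is exact by Examples \ref{ex:square} and \ref{ex:bridge},
that in (b) by Example \ref{ex:bridge}, and that in (d) by Example
\ref{ex:triangle}.
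\end{proof}

\begin{remark}
Let $G_1$ be a double star with centres $x,y$. By Remark \ref{rem:factor},
$E_x(X)=(d_x-1)u(t+z)(t+1)^{d_x-2}$, and similarly for $y$. Thus
$\Delta=\kappa q^4(t+z)^2(t+1)^{n-4}$, and \eqref{eq:gap} is zero for all
$\lambda$ and $r$.
\end{remark}

\begin{corollary}
For $q\geq1$ and for $q\leq-\theta$, every $c^G_{\lambda,r}(q)$ is weakly
decreasing on $\GS_{n,m}$. In particular, this holds for the coefficients of
all immanantal polynomials of the Laplacian $L_G$.
\end{corollary}

\section{Cases of equality}
\label{sec:equality}

Put $e(\lambda,r)=(n-r)+(n-l(\lambda))$. By \eqref{eq:Gamma} and Lemma
\ref{lem:char}(iii), $\Gamma_{\lambda,r}>0$ exactly when $r\geq2$ and
$e(\lambda,r)\geq2$. The pairs $(\lambda,r)$ with $e(\lambda,r)\leq1$ are
\begin{equation}
\label{eq:three}
(1^n,\,n),\qquad(1^n,\,n-1),\qquad\big((2,1^{n-2}),\,n\big).
\end{equation}
So for a simple shift, $r\geq2$ and $q\neq0$, the inequalities of Theorem
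\ref{thm:main} are strict outside \eqref{eq:three}. For $q\geq1$, we can also
settle these three pairs. Define
\[
\delta(q)=\begin{cases}
\mbox{the number of components of }J&\mbox{if }q=1,\\
0&\mbox{if $q>1$ and $J$ is connected},\\
\mbox{the number of components of $J$ that are trees}&
\mbox{if $q>1$ and $J$ is disconnected}.
\end{cases}
\]

\begin{theorem}
\label{thm:equality}
For a simple shift and a real number $q\geq1$, we have
$\Delta_{\lambda,r}(q)=0$ if and only if $r\leq1$ or
$e(\lambda,r)<\delta(q)$.
\end{theorem}

\begin{proof}
A simple shift preserves the trace, so equality holds for $r\leq1$. As
$\delta(q)\leq2$, only the pairs in \eqref{eq:three} remain.

Let $q=1$, let $m$ be the number of edges, and let $T(G)$ be the number of
spanning trees of $G$. We use the matrix-tree theorem and the identity
$d_{2,1^{n-2}}(M)=\sum_vM_{v,v}\det M(v)-\det M$. They show that the three
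coefficients are $0$, $nT(G)$ and $2mT(G)$. The spanning trees of $G_1$ that
contain $P$ correspond to the spanning trees of $G_2$. Every other one
consists of a spanning tree of $J$ and all but one edge of $P$. So
$T(G_1)-T(G_2)=hT(J)$, which is positive exactly when $J$ is connected.

Let $q>1$. After substituting this value, our inequalities hold with
$\sP=\RR^+[t]$. If $J$ is connected, then some path $Q$ exists. By
\eqref{eq:reduction} and the last assertion of Lemma \ref{lem:kernel}, both
$\Delta_{\lambda,n}(q)$ and $\Delta_{\lambda,n-1}(q)$ are positive for all
$\lambda$.

If $J$ is disconnected, we use \eqref{eq:factor}. Write $\delta=\delta(q)$ and
$e=e(\lambda,r)$, and let $\eta$ denote a sufficiently small positive number.
If $J[X]$ is a tree, then $E_x(X)\in(t+z)\Lambda_{|X|-2}$ and
$E_x(X)\succeq_{|X|}\eta(t+z)$. If $J[X]$ has a cycle, then some path from $x$
has a return, and the proof of Corollary \ref{cor:positive} gives
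$E_x(X)\succeq_{|X|}\eta(1+t+z)$. The same holds for $Y$. Hence
\[
\Delta\in(t+z)^\delta\Lambda_{n-2\delta}\qquad\mbox{and}\qquad
\Delta\succeq_n\eta^2(t+z)^\delta(1+t+z)^{2-\delta}.
\]
If $e<\delta$, then the coefficient of $t^{n-r}$ in $\Delta$ is a sum of terms
$z^if$ with $n-l(\lambda)<i\leq\delta$ and $f\in\Lambda_{n-2\delta}$. By Lemma
\ref{lem:char}(iii), $\Delta_{\lambda,r}(q)=0$. If $\delta\leq e\leq1$, then
$\Delta\succeq_n\eta^2t^{n-r}z^{n-l(\lambda)}$, and the same lemma gives
$\Delta_{\lambda,r}(q)>0$.
\end{proof}

This shows why Theorem \ref{thm:main} must use powers of $q-1$ rather than
powers of $q$ once cycles are present.

\begin{corollary}
For a simple shift, all the polynomials $\Delta_{\lambda,r}$ lie in
$\RR^+[q]$ if and only if $G_1$ is a tree.
\end{corollary}

\begin{proof}
For trees, use Theorem \ref{thm:main}(c). If $G_1$ is not a tree, then
$\delta(2)<\delta(1)$. By Theorem \ref{thm:equality}, some
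$\Delta_{\lambda,r}$ vanishes at $q=1$ but not at $q=2$. It must therefore
have a negative coefficient.
\end{proof}

\section{Symmetric subgraphs and the Kelmans transformation}
\label{sec:symmetric}

We return to the setting at the start of Section \ref{sec:proof}, where $H$ is
any graph with an automorphism taking $x$ to $y$. Define $\Delta_{\lambda,r}$
as in Theorem \ref{thm:main}.

\begin{theorem}
\label{thm:symmetric}
Suppose that $J$ has no $x$--$y$ path and that $\deg_J(x),\deg_J(y)\geq1$.
Then for all $\lambda$ and $r$, the polynomial
\[
\Delta_{\lambda,r}(q)-\deg_J(x)\deg_J(y)\,\Gamma_{\lambda,r}\,q^4
\]
lies in $\RR^+[q-1]\cap\RR^+[-q-1]$. If $G_1$ is a tree, it lies in
$\RR^+[q^2]$.
\end{theorem}

\begin{proof}
Here $H$ is connected, there are no paths $Q$, and
$\kappa=\deg_J(x)\deg_J(y)$. Corollary \ref{cor:positive}, applied to
$V(H)-\{x,y\}$ in $G_1$, gives $\gamma\succeq_{n-|U|}(t+1)^{n-|U|}$. Lemmas
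\ref{lem:difference} and \ref{lem:lower} now give
$\Delta\succeq_n\kappa q^4(t+z)^2(t+1)^{n-4}$, and we extract coefficients as
before.
\end{proof}

Theorem \ref{thm:symmetric} compares some trees that are incomparable in
$\GTS_n$. For instance, let $H$ be a path on four vertices with middle
vertices $x,y$, and let $J$ consist of one pendant edge at each of $x$ and
$y$. Then $G_1$ and $G_2$ are the two double stars on six vertices, and each
has four leaves.

The Kelmans transformation moves to $x$ the neighbours of $y$, other than $x$,
that are not already adjacent to $x$. It weakly decreases $c^G_{1^n,r}(1)$ for
every graph, see \cite{kelmans,csik-kelmans}. In view of Theorems
\ref{thm:main} and \ref{thm:symmetric}, one might expect the same for all
immanants. The next example shows that this is false. It also shows that the
path in Theorem \ref{thm:main}(a) cannot be replaced by an arbitrary symmetric
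graph $H$.

\begin{example}
Let $H=K_{2,k}$, with $\{x,y\}$ as the part of size $2$, and let $J$ be an
$x$--$y$ path with four edges. Then $G_2$ is a simple graph, obtained from
$G_1$ by a Kelmans transformation. Set $q=1$, $t=0$ and all $p_\ell=1$ in
Lemma \ref{lem:difference}. We get $\gamma=2^k$, $\beta=3k2^{k-1}$ and
$\Phi(N)=\perm(L_J)=24$. There are $k$ paths $P'$, and each has $h'=2$ and
$\Phi(M_H(P'))=2^{k-1}$. Hence
\[
\perm(L_{G_1})-\perm(L_{G_2})=24\cdot2^k+2\big(k2^{k-1}-3k2^{k-1}\big)
=2^{k+1}(12-k),
\]
which is negative for $k\geq13$.
\end{example}

\section{Unicyclic graphs}
\label{sec:unicyclic}

Let $C_n$ be the cycle on $n$ vertices, and let $S_n^+$ be the star on $n$
vertices with one edge added. Stevanovi\'c and Ili\'c \cite{stev-ilic} proved
that among connected unicyclic graphs, $c^G_{1^n,r}(1)$ is largest for $C_n$
and smallest for $S_n^+$. Nagar \cite{nagar} treated all $\lambda$ at $q=1$,
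for graphs with a fixed even cycle on which only one vertex has degree greater
than $2$. Since our shifts may shorten the cycle, we can compare all unicyclic
graphs.

\begin{corollary}
Let $G$ be a connected unicyclic graph on $n$ vertices, and let $q\geq1$ or
$q\leq-\theta$. Then for all $\lambda\vdash n$ and $0\leq r\leq n$,
\[
c^{S_n^+}_{\lambda,r}(q)\leq c^G_{\lambda,r}(q)\leq c^{C_n}_{\lambda,r}(q).
\]
If $r\geq2$ and $(\lambda,r)$ is not in \eqref{eq:three}, then equality holds
on the left only for $G=S_n^+$, and on the right only for $G=C_n$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:poset} with $m=n$. The graph $G'$ is $C_n$, and $G''$ is
a triangle with pendant edges. Theorem \ref{thm:main}(a) compares $G$ with
both. Suppose two vertices $x,y$ of the triangle in $G''$ carry pendant edges.
Let $J$ consist of the pendant edges at $x$ and $y$, and let $H$ be the rest
of the graph. Then $H$ has an automorphism exchanging $x$ and $y$, so Theorem
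\ref{thm:symmetric} applies. At most two such steps lead to $S_n^+$. Every
step used is strict when $\Gamma_{\lambda,r}>0$.
\end{proof}

\end{document}
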